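\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\coop}{\mathrm{coop}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\tot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\title{\bf A SHORT PROOF OF QUANTUM DUALITY\\ FOR QUANTUM GROUPOIDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quantum duality principle of Chemla and Gavarini \cite{CG}: Drinfeld's functors are mutually inverse equivalences between quantized jet algebroids and quantized enveloping algebroids, and they replace the underlying Lie-Rinehart bialgebra by its dual. The proof compares leading terms in $h$ and treats all finite projective Lie-Rinehart algebras at once. It does not use the linear duality theorems for quantum groupoids. It also shows that $H'$ is the largest subcoalgebra of $H$ whose elements lie in the base algebra modulo $h$.\footnote{2020 {\it MSC}: Primary 17B37, 16T05; Secondary 17B62, 53D55.}
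\end{abstract}

\tableofcontents

\section{Introduction}

A Lie bialgebra can be quantized through its enveloping algebra or through the functions on its formal group. Drinfeld \cite[\S 7]{Dr} observed that rescaling by the deformation parameter $h$ turns either kind of quantization into the other, while the Lie bialgebra is replaced by its dual. Gavarini \cite{Ga1} gave a full proof of this ``quantum duality principle''.

Xu \cite{Xu} introduced quantizations of enveloping algebras of Lie-Rinehart algebras, and Chemla and Gavarini \cite{CG} extended the principle to that setting. They attach to a quantized jet algebroid $K$ a quantized enveloping algebroid $K^\vee$. To a quantized enveloping algebroid $H$ they attach two objects $H'$ and ${}'\!H$, one for each linear dual of $H$. Their main theorem says that $H'={}'\!H$ is a quantized jet algebroid, that $(\ )^\vee$ and $(\ )'$ are mutually inverse functors, and that both dualize the Lie-Rinehart bialgebra. (These are Theorems 6.1.4, 6.2.14, 6.2.15 and 6.3.1 in the arXiv version of \cite{CG}.) We know of no other proof; the recent paper \cite{CGK} applies the result as established there.

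That proof has several layers. It first shows that linear duality gives antiequivalences between categories of quantum groupoids, so that $H'$ can be obtained by dualizing, applying $(\ )^\vee$, and dualizing again. Projective modules are reduced to free modules of infinite rank, to which the quantizations have to be extended. The limit of $K^\vee$ is found by a Cartier-Milnor-Moore theorem. The equality $H'={}'\!H$ comes from two versions of Drinfeld's maps $\delta_n$, each defined only up to a power of $h$.

\medskip

Our purpose is to prove the same theorem without any of these layers. In particular the linear duality theorems of \cite[\S 5]{CG} are neither used nor reproved. We rely on Rinehart's PBW theorem, on the classical bialgebroids of a Lie-Rinehart algebra, and on Xu's construction of the semiclassical limit, which is needed to state the result.

Section \ref{classical} collects the classical material. In Section \ref{quantum} we recall quantum groupoids and prove the one lemma on which everything rests: in an $I$-adically complete deformation of a formal power series algebra with $[I,I]\subseteq hI$, the element $h$ is not a zero divisor in the graded ring of the augmentation ideal $I$ (Lemma \ref{key}).

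Section \ref{drinfeld} contains the proof of the principle (Theorems \ref{thm-vee}, \ref{thm-prime} and \ref{thm-qdp}). Applied to $K$, the lemma gives the limit of $K^\vee$. Applied to the dual of $H$, which we need only as a ring of operators on $H$, it shows that the leading terms of $H'$ form the Rees algebra of the PBW filtration. It follows that $H'$ is the largest subcoalgebra contained in $s(R)+hH$, where $R$ is the base algebra (Corollary \ref{largest}). This description mentions no dual, so the equality $H'={}'\!H$, functoriality, and the inclusion $K\subseteq (K^\vee)'$ all follow at once. Section \ref{example} gives a small example.

\medskip

Several ingredients have antecedents for Hopf algebras. The description of $H'$ through the dual is \cite[Prop.~2.2]{Ga1}. The upper bound on its leading terms is \cite[Lemma 3.3]{Ga1}, and that paper also uses the bound to compare $K$ with $(K^\vee)'$. Rees algebras are related to Drinfeld's functors in \cite{Ga2} and \cite[App.~A]{FT}. Proposition \ref{algebra} is a one-step version of the formulas for $\delta_n(uv)$ and $\delta_n(uv-vu)$ in \cite{KT}, and Lemma \ref{stable} is close in spirit to the admissible comodules of \cite{AT}. Proposition \ref{recognition} is classical formal Lie theory (cf.\ \cite{Ka,KP}); we include its proof.

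\section{Lie-Rinehart algebras and bialgebroids}\label{classical}

Let $k$ be a field of characteristic zero and $A$ a commutative $k$-algebra. ``Complete'' includes ``separated''. We use three standard facts on complete decreasing filtrations, each an instance of successive approximation.
\begin{itemize}
\item[(F1)] If $M\subseteq N$ are subgroups of a complete group, $M$ is closed and $\gr M=\gr N$, then $M=N$.
\item[(F2)] A filtered map of complete groups which is injective (resp.\ bijective) on $\gr$ is a filtered isomorphism onto a closed subgroup (resp.\ onto the target).
\item[(F3)] Let $B=B_0\supseteq B_1\supseteq\cdots$ be a complete filtered ring. If $y_1,\dots,y_r\in B_1$ satisfy $\gr_{n+1}B=\sum_i(\gr_nB)\,y_i$ for all $n$, then $B_{n+1}=\sum_iB_ny_i$. Hence $B_n=B_1^{\,n}$.
\end{itemize}

\subsection{Lie-Rinehart algebras and bialgebras}

A {\sl Lie-Rinehart algebra} is an $A$-module $L$ with a $k$-Lie bracket and an $A$-linear Lie morphism $\omega:L\to\mathrm{Der}(A)$ such that $[X,aY]=a[X,Y]+\omega(X)(a)Y$. As in the theorem of \cite{CG}, {\it $L$ is always finitely generated projective}. Negating the bracket and the anchor $\omega$ gives $L^\op$. The structure is determined by its {\sl differential}:
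\[
da(X)=\omega(X)a,\qquad d\xi(X,Y)=\omega(X)\xi(Y)-\omega(Y)\xi(X)-\xi([X,Y])\qquad(a\in A,\ \xi\in L^*).
\]
A {\sl Lie-Rinehart bialgebra} consists of Lie-Rinehart structures on $L$ and $L^*$ such that the differential of $L^*$ is a derivation of the bracket of $L$. This condition is symmetric \cite{Ko}, and exchanging $L$ and $L^*$ gives the {\sl dual} bialgebra.

The enveloping algebra $V=V^\ell(L)$ is generated by the algebra $A$ and the left $A$-module $L$, with relations $Xa-aX=\omega(X)a$ and $XY-YX=[X,Y]$. Let $V_n$ be the left $A$-span of the products of at most $n$ elements of $L$. The PBW theorem \cite{Ri} says that the natural map $S_A(L)\to\gr V$ is bijective. Since the modules $S^p=S_A^p(L)$ are finite projective, we can choose a left $A$-linear splitting
\begin{equation}\label{split}
V=\textstyle\bigoplus_pS^p,\qquad V_n=\bigoplus_{p\le n}S^p .
\end{equation}

\subsection{Bialgebroids and their duals}\label{bialgebroids}

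A {\sl left bialgebroid} over an algebra $R$ is an algebra $H$ with the following data. There are algebra maps $s:R\to H$ and $t:R^\op\to H$ with commuting images. They make $H$ a bimodule by $a\cdot u\cdot b=s(a)t(b)u$, and all tensor products over $R$ refer to this structure. There are bimodule maps $\Delta:H\to H\otimes_RH$ and $\eps:H\to R$, coassociative and counital. The map $\Delta$ is an algebra map into the Takeuchi product
\[
\big\{\textstyle\sum u\otimes v\ \big|\ \sum u\,t(a)\otimes v=\sum u\otimes v\,s(a)\ \text{ for all }a\in R\big\},
\]
and $\eps(1)=1$, $\eps(uv)=\eps(u\,s\eps(v))=\eps(u\,t\eps(v))$. A morphism is a pair of algebra maps, on $R$ and on $H$, commuting with $s,t,\Delta,\eps$. For example, $V^\ell(L)$ is a left bialgebroid over $A$, with $s=t$ the inclusion, $\Delta X=X\otimes1+1\otimes X$ and $\eps(X)=0$.

The kernel $H^+$ of $\eps$ is a left ideal, and the counit axioms give
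\begin{equation}\label{reduced}
\Delta f-f\otimes1-1\otimes f=\big((\id-t\eps)\otimes(\id-s\eps)\big)\Delta f\ \in\ H^+\otimes_RH^+\qquad(f\in H^+).
\end{equation}

Exchanging $s$ with $t$ and flipping $\Delta$ gives a left bialgebroid $H_\coop$ over $R^\op$. {\sl Right bialgebroids} are the objects $H^\op_\coop$ obtained by reversing the products of $H$ and $R$ and flipping $\Delta$.

\begin{para}\label{operators}
{\bf The dual as a ring of operators.} The {\sl right dual} $H^*$ consists of the additive maps $\phi:H\to R$ with $\phi(t(a)u)=\phi(u)a$. The {\sl left dual} is $H_*=(H_\coop)^*$. For $\phi\in H^*$ put
\[
(\phi\otimes\id)(u\otimes v)=s(\phi(u))\,v,\qquad D_\phi=(\phi\otimes\id)\Delta .
\]
Call a right $R$-linear operator $D$ on $H$ {\sl invariant} if $\Delta D=(D\otimes\id)\Delta$. Each $D_\phi$ is invariant and $\eps D_\phi=\phi$. Conversely, applying $\eps\otimes\id$ shows that an invariant $D$ equals $D_{\eps D}$. We thus identify $H^*$ with the ring of invariant operators, which contains the left multiplications by $s(R)$. Composition is opposite to the product of $H^*$ used in \cite{KS,CG}; this does not affect two-sided ideals or their powers.
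\end{para}

All of this applies to completed tensor products and continuous maps as well.

\subsection{Jet spaces}\label{jets}

For $V=V^\ell(L)$, the ring $V^*$ is commutative, with $(fg)(u)=f(u_{(1)})g(u_{(2)})$. Filter it by the annihilators of the $V_{n-1}$. It is complete, and its graded ring is the graded dual of the coalgebra $S_A(L)$, which is $S_A(L^*)$ in characteristic zero. By (F3), the ideal $J=\{f\mid f(1)=0\}$ is finitely generated, and
\begin{equation}\label{ann}
J^{n+1}=\{f\mid f(V_n)=0\},\qquad \gr_JV^*=S_A(L^*).
\end{equation}

The {\sl left jet bialgebroid} $B=J^\ell(L)$ is the algebra $W^*$, where $W=V^\ell(L^\op)$, with
\begin{equation}\label{jet}
s(a)(u)=\eps(ua),\quad t(a)(u)=a\eps(u),\quad \eps(f)=f(1),\quad f(uv)=f_{(2)}\big(u\,f_{(1)}(v)\big)
\end{equation}
(see \cite{KP}; the conventions are those of \cite[\S 3.5]{CG}). Here $\Delta f$ lies in the completion $B\tot B$ of $B\otimes_AB$ for the filtration $F_n=\sum_{p+q=n}J^p\otimes J^q$; we also write $F_n$ for the closure. The last formula in \eqref{jet} determines $\Delta f$. Indeed, for $v\in W_p$ and $u\in W_q$, the map $g\otimes g'\mapsto g'(u\,g(v))$ kills $F_{p+q+1}$, and on $F_{p+q}$ it evaluates the component in $S^p(L^*)\otimes S^q(L^*)$ at the symbols of $v$ and $u$.

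For $f\in J$, let $f^\flat$ be its class in $J/J^2=L^*$. By \eqref{reduced}, $\Delta f\equiv f\otimes1+1\otimes f+\sum f'\otimes f''$ modulo $F_3$, for a finite sum with $f',f''\in J$. Then the differential of $L$ is given by
\begin{equation}\label{diff}
da=\big(t(a)-s(a)\big)^\flat,\qquad df^\flat=\textstyle\sum\big(f''^\flat\otimes f'^\flat-f'^\flat\otimes f''^\flat\big).
\end{equation}
The first formula holds because $\eps(Xa)=-\omega(X)a$ in $W$. For the second, \eqref{jet} gives $f(XY)=-\omega(X)f(Y)+\sum f''(X)f'(Y)$; now antisymmetrize, using $XY-YX=-[X,Y]$ in $W$.

\begin{proposition}\label{recognition}
Let $B$ be a commutative left bialgebroid over $A$, complete for the powers of $J=\ker\eps$, with a continuous coproduct into $B\tot B$. Suppose that $J/J^2$ is finite projective and $\gr_JB=S_A(J/J^2)$. Then $B\cong J^\ell(M)$ for a Lie-Rinehart algebra $M$.
\end{proposition}

\begin{proof}
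Let $N$ be the set of invariant derivations of $B$; derivations are automatically continuous. If $D_\phi\in N$, then $\phi=\eps D_\phi$ kills $1$ and $J^2$. Conversely, a $\phi\in B^*$ killing $1$ and $J^2$ satisfies $\phi(fg)=\phi(f)\eps(g)+\eps(f)\phi(g)$, so $D_\phi$ is a derivation. Thus $N\cong(J/J^2)^*$, where $a\in A$ acts on $N$ through $s(a)$. Since $D_\phi\,s(a)=s(\phi(s(a)))$, these derivations preserve $s(A)\cong A$. Hence $N$ is a Lie-Rinehart algebra, and $W=V^\ell(N)$ acts on $B$ by invariant operators. Define
\[
\theta:B\to W^*=J^\ell(N^\op),\qquad\theta(f)(u)=\eps(u\cdot f).
\]
By the Leibniz rule $\theta$ is an algebra map. It preserves $s,t,\eps$, because $u\cdot1=s(\eps(u))$ and $u$ commutes with $t(A)$. Invariance gives $v\cdot f=s\big(\theta(f_{(1)})(v)\big)f_{(2)}$. Applying $u$ and then $\eps$ gives the last formula of \eqref{jet}, so $\theta$ preserves $\Delta$. Finally, $\gr\theta$ is a map of symmetric algebras which is bijective in degrees $0$ and $1$. So $\theta$ is an isomorphism by (F2).
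\end{proof}

\section{Quantum groupoids}\label{quantum}

\subsection{The $h$-adic topology}

A $k[[h]]$-module $Y$ is {\sl topologically free} if it is torsion-free and $h$-adically complete. A map between such modules is bijective if it is so modulo $h$. A bar denotes reduction modulo $h$. For a subgroup $M\subseteq Y$, its {\sl leading terms} of order $n$ are
\[
\sigma_n(M)=\{\bar y\mid y\in Y,\ h^ny\in M\}\subseteq\overline Y .
\]
Thus $\gr M=\bigoplus_nh^n\sigma_n(M)\subseteq\overline Y[h]$ for the filtration $M\cap h^nY$.

From now on $R$ is a topologically free $k[[h]]$-algebra with $\overline R=A$, not necessarily commutative. Structure maps and morphisms are $k[[h]]$-linear, and $\hot$ is the $h$-adic completion of $\otimes_R$.

\begin{lemma}\label{basis}
Let $Y$ be a right $R$-module, topologically free over $k[[h]]$, with $\overline Y$ projective over $A$. There are families $e_j\in Y$ and $\phi_j\in Y^*=\mathrm{Hom}_R(Y,R)$ such that $\phi_j(y)\to0$ and $y=\sum_je_j\cdot\phi_j(y)$ for all $y\in Y$. Consequently:

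(a) $Y^*/hY^*=\overline Y{}^*$, and $y\in h^nY$ if and only if $\phi(y)\in h^nR$ for all $\phi\in Y^*$.

(b) Let $Z$ be a left $R$-module, topologically free over $k[[h]]$. For $w\in Y\hot Z$ we have $(\phi_j\otimes\id)w\to0$ and $w=\sum_je_j\otimes(\phi_j\otimes\id)w$. The module $Y\hot Z$ is topologically free, with reduction $\overline Y\otimes_A\overline Z$.
\end{lemma}

\begin{proof}
Choose an $h$-adically completed free $R$-module $G$ such that $\overline Y$ is a direct summand of $\overline G$. The ring $\mathrm{End}_R(G)$ is $h$-adically complete with reduction $\mathrm{End}_A(\overline G)$, so the projector lifts to an idempotent $p$. A lift $G\to Y$ of the projection restricts to a map $pG\to Y$ which is bijective modulo $h$, hence bijective. So $Y$ is a summand of $G$, and the basis and coordinates of $G$ give $e_j$ and $\phi_j$.

A functional $\lambda$ on $\overline Y$ lifts to $\sum a_j\phi_j$, where $\bar a_j=\lambda(\bar e_j)$. The rest of (a) is immediate. The expansion in (b) holds for pure tensors, hence for all $w$ by continuity. It shows that $Y\hot Z$ is torsion-free.
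\end{proof}

The next lemma will be applied twice, once for each of Drinfeld's functors.

\begin{lemma}\label{key}
Let $E$ be a $k[[h]]$-algebra with $\overline E$ commutative, let $I\ni h$ be an ideal, and put $J=I/hE$. Suppose that $\gr_J\overline E=S_{E/I}(J/J^2)$ and $[I,I]\subseteq hI$. Then
\[
I^{n+1}\cap hE\subseteq hI^n+I^N\qquad\text{for all }n,N\ge0 .
\]
If $E$ is $I$-adically complete, then $I^{n+1}\cap hE=hI^n$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\gr_IE$ by the class of $h$ in degree $1$. It is generated by $Q_0=E/I$ and $Q_1=J/J^2$. It is commutative, since $[E,E]\subseteq hE$ and $[I,I]\subseteq hI$. So there are surjections
\[
S_{E/I}(J/J^2)\longrightarrow Q\longrightarrow\gr_J\overline E
\]
with bijective composite. The second is therefore injective, which says that
\[
I^{n+1}\cap hE\subseteq hI^n+(I^{n+2}\cap hE).
\]
Iteration proves the first claim. In the complete case it writes any element of $I^{n+1}\cap hE$ as $h\sum_{m\ge n}y_m$ with $y_m\in I^m$, and the sum lies in the closed ideal $I^n$.
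\end{proof}

\subsection{Quantum groupoids and their limits}

\begin{definition}[\cite{Xu,CG}]
(a) A {\sl left quantum universal enveloping algebroid} (LQUEAd) is a topologically free left bialgebroid $H$ over some $R$, with coproduct into $H\hot H$, such that $\overline H\cong V^\ell(L)$ as a bialgebroid over $A$, for some $L$.

(b) A {\sl left quantum formal series algebroid} (LQFSAd) is a topologically free left bialgebroid $K$ over some $R$ such that $\overline K\cong J^\ell(L)$ as a bialgebroid over $A$, for some $L$. It is required to be complete for the powers of the ideal $I=\eps^{-1}(hR)$, and its coproduct takes values in the completion $K\tot K$ of $K\otimes_RK$ for the filtration $F_n=\sum_{p+q=n}I^p\otimes I^q$.

These objects form categories {\rm (LQUEAd)} and {\rm (LQFSAd)}.
\end{definition}

\begin{para}
{\bf Semiclassical limits.} Let $H$ be a LQUEAd. For $a\in R$, and $x\in H$ with $\bar x\in L$, put
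\begin{equation}\label{xu}
\delta(\bar a)=\overline{h^{-1}(t(a)-s(a))},\qquad \delta(\bar x)=w_{21}-w,\quad\text{where }\ w=\overline{h^{-1}(\Delta x-x\otimes1-1\otimes x)}.
\end{equation}
Xu's theorem \cite[Thm.~5.16]{Xu}, with the signs of \cite{CG}, says that $\delta$ is the differential of a Lie-Rinehart structure on $L^*$ which makes $L$ a Lie-Rinehart bialgebra.

Let $K$ be a LQFSAd. For $f\in K^+$ write $f^\flat\in L^*$ for the class of $\bar f$. The bialgebra structure that $K$ induces on $L$ is given by
\begin{equation}\label{limK}
[f^\flat,g^\flat]=\big(h^{-1}[f,g]\big)^\flat,\qquad \omega(f^\flat)(\bar a)=\overline{\eps\big(h^{-1}[f,s(a)]\big)}\qquad(f,g\in K^+,\ a\in R).
\end{equation}
That these formulas do define such a structure will come out of the proof of Theorem \ref{thm-vee}.
\end{para}

\begin{para}\label{right}
{\bf Right quantum groupoids.} The categories (RQUEAd) and (RQFSAd) are defined in the same way from the right bialgebroids $V^r(L)=V^\ell(L^\op)^\op_\coop$ and $J^r(L)=J^\ell(L^\op)^\op_\coop$. Their limits are given by the same formulas, except that $\delta(\bar a)$ uses $s-t$. Hence $(\ )^\op_\coop$ identifies each left category with the corresponding right one, and in both cases it negates the structures of both $L$ and $L^*$. We work on the left until \S\ref{qdp}.
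\end{para}

\subsection{The dual ring of a QUEAd}\label{dualring}

Let $H$ be a LQUEAd and $V=\overline H$. Let $E\cong H^*$ be the ring of invariant operators on $H$ (\S\ref{operators}). By Lemma \ref{basis}(a), $\overline E=V^*$. The preimage of $J\subseteq V^*$ is the two-sided ideal
\[
\I=\{D_\phi\mid\phi(1)\in hR\}.
\]
Since $E\I^n=\I^n$, the same lemma shows that for $u\in H$
\begin{equation}\label{test}
\eps(\I^nu)\subseteq h^mR\iff\I^nu\subseteq h^mH .
\end{equation}

\begin{lemma}\label{E}
(a) $\I^{n+1}\cap hE\subseteq h\I^n+\I^N$ for all $n,N$.

(b) For each $u\in H$ and $m\ge0$ there is an $N$ with $\I^Nu\subseteq h^mH$.
\end{lemma}

\begin{proof}
(a) Let $D,D'\in\I$. Then $D'1=h\,s(b)$ for some $b\in R$, and $D\circ s(b)\in\I$, so $\eps(DD'1)\in h^2R$. Hence the operator $h^{-1}[D,D']\in E$ lies in $\I$. By \eqref{ann}, Lemma \ref{key} applies.

(b) We use induction on $m$, the case $m=0$ being trivial. If $\bar u\in V_d$, then $\I^{d+1}u\subseteq hH$ by \eqref{ann} and \eqref{test}. As $J$ is finitely generated, so are the left ideals $\I$ and $\I^{d+1}$. Let $D_1,\dots,D_r$ generate the latter, and write $D_iu=hu_i$. Choose $N$ with $\I^Nu_i\subseteq h^{m-1}H$ for all $i$. Then $\I^{N+d+1}u\subseteq h^mH$.
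\end{proof}

\section{Drinfeld's functors and quantum duality}\label{drinfeld}

\subsection{The functor $(\ )^\vee$}

\begin{definition}[\cite{CG}]
For a LQFSAd $K$, put $K^\times=\bigcup_nh^{-n}I^n\subseteq K[h^{-1}]$. The algebra $K^\vee$ is the $h$-adic completion of $K^\times$.
\end{definition}

The algebra $K^\vee$ is topologically free, and $K^\vee/h^nK^\vee=K^\times/h^nK^\times$. Clearing denominators and passing to limits gives the following principle.
\begin{itemize}
\item[(P)] Two $k[[h]]$-multilinear maps from $K^\vee$ to a topologically free module agree if they agree on $K$.
\end{itemize}

\begin{theorem}\label{thm-vee}
Let $K$ be a LQFSAd over $R$ with limit $J^\ell(L)$.

(a) $K^\vee$ is a LQUEAd over $R$ with limit $V^\ell(L^*)$. The Lie-Rinehart bialgebra induced by $K^\vee$ is dual to the one induced by $K$.

(b) $K$ is a closed subalgebra of $K^\vee$, and $\sigma_n(K)=V^\ell(L^*)_n$ for all $n$.

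(c) $K\mapsto K^\vee$ is a functor {\rm (LQFSAd)} $\to$ {\rm (LQUEAd)}.
\end{theorem}

\begin{proof}
Write $H=K^\vee$.

{\it (1) The filtration.} From $\eps(fg)=\eps(f\,s\eps(g))$ we get $\eps(I^n)\subseteq h^nR$ by induction. So $\eps$ extends to $H$, and it keeps its properties by (P). Also $[I,I]\subseteq hK\cap I^2\subseteq hI$. Lemma \ref{key} now gives
\begin{equation}\label{regular}
I^{n+1}\cap hK=hI^n .
\end{equation}
Thus, for $f\in K$, the relation $h^mf\in I^{n+m}$ implies $f\in I^n$. In other words, $K\cap h^nK^\times=I^n$. Since $K$ is $I$-adically complete, it embeds in $H$ as a closed subalgebra.

{\it (2) The limit algebra.} The subspaces $U_n=\sigma_n(K)\cong I^n/I^{n+1}$ form an increasing, exhaustive algebra filtration of $U=\overline H$. By \eqref{regular},
\[
U_n/U_{n-1}=I^n/(hI^{n-1}+I^{n+1})=J^n/J^{n+1},\qquad\text{so}\qquad\gr U=S_A(L^*).
\]
As $t(a)-s(a)\in I\subseteq hH$, the maps $s$ and $t$ induce the same isomorphism $A\cong U_0$. We have $U_1=A\oplus P$ with $P=U_1\cap\ker\eps$, and $\overline{h^{-1}f}\mapsto f^\flat$ (for $f\in K^+$) identifies $P$ with $L^*$.

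Since $\gr U$ is commutative and $\ker\eps$ is a left ideal, $[P,A]\subseteq A$ and $[P,P]\subseteq P$. So commutators make $P=L^*$ a Lie-Rinehart algebra, and its structure is exactly \eqref{limK}. The resulting filtered map $V^\ell(L^*)\to U$ induces the identity of $S_A(L^*)$ on graded algebras. It is therefore a filtered isomorphism. This proves (b).

{\it (3) The coproduct.} By (2), $U$ is projective over $A$. So $H\hot H$ and $H\hot H\hot H$ are topologically free (Lemma \ref{basis}). The natural map $K\tot K\to H\hot H$ sends $F_n$ into $h^n(H\hot H)$. Composing it with $\Delta$, we get an algebra map from $K$ to the Takeuchi product in $H\hot H$. By \eqref{reduced}, the image of $I=K^++hK$ is divisible by $h$. The quotients still lie in the Takeuchi product, as there is no torsion. Hence $\Delta$ extends to $K^\times$, and then to $H$. The bialgebroid axioms hold by (P).

{\it (4) The limit bialgebra.} Let $f\in K^+$. By \eqref{reduced}, $\Delta f\equiv f\otimes1+1\otimes f+\sum f'\otimes f''$ modulo $F_3$, for a finite sum with $f',f''\in K^+$. For $x=h^{-1}f$ this reads
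\[
\Delta x\equiv x\otimes1+1\otimes x+h\textstyle\sum h^{-1}f'\otimes h^{-1}f''\pmod{h^2}.
\]
So $P$ consists of primitive elements, and $U\cong V^\ell(L^*)$ as a bialgebroid. Moreover, under $P=L^*$ the formulas \eqref{xu} become the formulas \eqref{diff}, so $\delta$ is the differential of $L$. Thus $H$ and $K$ induce the same pair of Lie-Rinehart structures, in opposite order. The pair is a bialgebra by Xu's theorem. This proves (a).

{\it (5) Morphisms.} A morphism of LQFSAd's commutes with counits, so it respects the ideals $I$. It therefore extends uniquely to $K^\times$ and to $K^\vee$. The extension is a morphism by (P).
\end{proof}

\begin{remark}
The definition in \cite{CG} asks for an isomorphism $K\cong\overline K[[h]]$ of topological modules. One can even choose it to match the $I$-adic and $(J,h)$-adic filtrations: take a filtered $k$-linear section $\overline K\to K$ and apply \eqref{regular} and (F2).
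\end{remark}

\subsection{The functor $(\ )'={}'(\ )$}

Let $H$ be a LQUEAd with limit $V=V^\ell(L)$. We keep the notation of \S\ref{dualring}.

\begin{definition}[\cite{CG}]
Put
\[
H'=\{u\in H[h^{-1}]\mid\phi(u)\in h^nR\ \text{ for all }n\ge0\text{ and }\phi\in\I^n\}.
\]
The set ${}'\!H$ is defined in the same way from the left dual, that is, ${}'\!H=(H_\coop)'$.
\end{definition}

The condition for $n=0$ forces $u\in H$, by Lemma \ref{basis}(a). So \eqref{test} gives
\begin{equation}\label{prime}
H'=\{u\in H\mid\I^nu\subseteq h^nH\ \text{ for all }n\}.
\end{equation}
For a subset $C\subseteq H$, let $\langle C\rangle$ be the closure of its left $s(R)$-span.

\begin{lemma}\label{stable}
We have $\langle H'\rangle=H'$ and $\I H'\subseteq hH'$. Conversely, any subset $C\subseteq H$ with $\I C\subseteq h\langle C\rangle$ is contained in $H'$.
\end{lemma}

\begin{proof}
The first claims follow from \eqref{prime} and $s(R)\subseteq E$. For the converse, $\I s(R)=\I$ and $h\langle C\rangle$ is closed, so $\I\langle C\rangle\subseteq h\langle C\rangle$. Now iterate.
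\end{proof}

The main point is that $H'$ is large enough.

\begin{proposition}\label{rees}
$\sigma_d(H')=V_d$ for all $d\ge0$.
\end{proposition}

\begin{proof}
If $h^dx\in H'$, then $J^{d+1}$ kills $\bar x$. So $\bar x\in V_d$, by \eqref{split} and \eqref{ann}.

Conversely, let $v\in V_d$. We construct lifts $x_1,x_2,\dots$ of $v$ such that $x_{n+1}\equiv x_n\pmod{h^n}$ and
\begin{equation}\label{approx}
\eps(\I^{d+m}x_n)\subseteq h^mR\qquad\text{for }0\le m\le n .
\end{equation}
Their limit $x$ then satisfies $\bar x=v$ and $h^dx\in H'$.

Any lift serves as $x_1$, by \eqref{ann}. Given $x_n$, consider
\[
\lambda:\I^{d+n+1}\to A,\qquad\lambda(D)=\overline{h^{-n}\eps(Dx_n)} .
\]
This map kills $h\I^{d+n}$ by \eqref{approx}, and it kills $\I^N$ for some $N>d+n+1$ by Lemma \ref{E}(b). By Lemma \ref{E}(a) it kills $\I^{d+n+1}\cap hE$. So it induces an $A$-linear functional on $J^{d+n+1}/J^N$. By \eqref{split} and \eqref{ann}, this module is a direct summand of $V^*/J^N=(V_{N-1})^*$, and $V_{N-1}$ is finite projective. Hence the functional is evaluation at $\bar y$ for some $y\in H$. Take $x_{n+1}=x_n-h^ny$.
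\end{proof}

\begin{proposition}\label{algebra}
$H'$ is a subalgebra containing $s(R)$ and $t(R)$, and $[H',H']\subseteq hH'$.
\end{proposition}

\begin{proof}
We have $D_\phi t(a)=s(\phi(1))t(a)$. So $t(R)\subseteq H'$ by Lemma \ref{stable}, and then $s(R)\subseteq\langle1\rangle\subseteq H'$.

Let $C$ consist of all $uv$ and $h^{-1}[u,v]$ with $u,v\in H'$. It lies in $H$, because $\sigma_0(H')=A$ is commutative. By Lemma \ref{stable} it suffices to prove $\I C\subseteq h\langle C\rangle$.

As $H=t(R)\oplus H^+$, we may choose the families of Lemma \ref{basis} with $e_0=1$, $\phi_0=\eps$, and $\phi_i(1)=0$ for $i\ne0$. For $u\in H'$ we then have
\[
\Delta u=\textstyle\sum_ie_i\otimes u_i,\qquad u_0=u,\qquad u_i=D_{\phi_i}u\in hH'\quad(i\ne0),
\]
and likewise for $v\in H'$. Since $\Delta$ is multiplicative, for $\phi\in\I$ we get
\begin{align*}
D_\phi(uv)&=\textstyle\sum_{i,j}s(\phi(e_ie_j))\,u_iv_j,\\
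D_\phi[u,v]&=\textstyle\sum_{i,j}s(\phi(e_ie_j))\,[u_i,v_j]+\sum_{i,j\ne0}s(\phi([e_i,e_j]))\,v_ju_i .
\end{align*}
Each nonzero index contributes a factor $h$, and for $i=j=0$ the coefficient $\phi(1)$ does. So the first line lies in $h\langle C\rangle$ and the second in $h^2\langle C\rangle$.
\end{proof}

Filter $H'$ by the ideals $H'\cap h^nH$. By Proposition \ref{rees}, $\gr H'$ is the Rees algebra $\bigoplus_nh^nV_n$. If $X_1,\dots,X_r$ generate $L$, then $V_{n+1}=V_n+\sum_iV_nX_i$. So (F3) applies to $h$ and to elements with leading terms $hX_i$, and gives
\begin{equation}\label{powers}
H'\cap h^nH=I^n,\qquad\text{where }\ I=H'\cap hH=\{u\in H'\mid\eps(u)\in hR\}.
\end{equation}
The last equality holds because $\sigma_0(H')=A$. We form the completed tensor powers of $H'$ with respect to this filtration.

\begin{proposition}\label{coalgebra}
For each $m\ge1$, the map $(H')^{\tot m}\to H^{\hot m}$ is a filtered isomorphism onto a closed submodule. For $m=2$ its image contains $\Delta(H')$.
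\end{proposition}

\begin{proof}
Consider the natural maps
\[
\gr H'\otimes_{A[h]}\cdots\otimes_{A[h]}\gr H'\longrightarrow\gr\big((H')^{\tot m}\big)\longrightarrow\gr\big(H^{\hot m}\big)=V^{\otimes m}[h].
\]
The first is onto. By \eqref{split}, $\gr H'=\bigoplus_ph^pS^p[h]$, so the composite is the inclusion of
\[
\textstyle\bigoplus h^{p_1+\dots+p_m}(S^{p_1}\otimes\dots\otimes S^{p_m})[h].
\]
Hence the second map is injective, and (F2) proves the first claim. We also see that the image $T$ of $H'\tot H'$ has $\sigma_n(T)=\bigoplus_{p+q\le n}S^p\otimes S^q$.

Now consider the closed subgroup
\[
N=\{w\in H\hot H\mid(\phi\otimes\id)w\in h^pH'\ \text{ for all }p\ge0\text{ and }\phi\in\I^p\}.
\]
It contains $T$ by the definition of $H'$. It contains $\Delta(H')$ because $\I^pH'\subseteq h^pH'$. Suppose that $h^nw\in N$. For $\phi\in\I^p$ and $\psi\in\I^q$ with $p+q>n$, we have $\psi((\phi\otimes\id)w)\in hR$. So $J^p\otimes J^q$ kills $\bar w$, and by \eqref{ann} the component of $\bar w$ in $S^p\otimes S^q$ vanishes. Thus $\sigma_n(N)\subseteq\sigma_n(T)$, and $N=T$ by (F1).
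\end{proof}

Call a subset $C\subseteq H$ a {\sl subcoalgebra} if $\Delta(C)$ lies in the closed subgroup of $H\hot H$ generated by the tensors $c\otimes c'$ with $c,c'\in C$.

\begin{corollary}\label{largest}
$H'$ is the largest subcoalgebra contained in $s(R)+hH=t(R)+hH$. Consequently $H'={}'\!H$, and every morphism $H\to\Gamma$ of LQUEAd's maps $H'$ into $\Gamma'$.
\end{corollary}

\begin{proof}
$H'$ is such a subcoalgebra by Propositions \ref{rees} and \ref{coalgebra}. Let $C$ be another, and let $\phi\in\I$. Then $\phi(C)\subseteq\phi(1)R+hR=hR$, so $D_\phi C=(\phi\otimes\id)\Delta C\subseteq h\langle C\rangle$. By Lemma \ref{stable}, $C\subseteq H'$.

The conditions on $C$ are the same for $H$ and for $H_\coop$, and they pass to images under morphisms. This gives the two consequences.
\end{proof}

\begin{theorem}\label{thm-prime}
Let $H$ be a LQUEAd over $R$ with limit $V^\ell(L)$.

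(a) $H'={}'\!H$ is a LQFSAd over $R$ with limit $J^\ell(L^*)$. The Lie-Rinehart bialgebra induced by $H'$ is dual to the one induced by $H$.

(b) The inclusion $H'\subseteq H$ extends to an isomorphism of bialgebroids $(H')^\vee\cong H$.

(c) $H\mapsto H'$ is a functor {\rm (LQUEAd)} $\to$ {\rm (LQFSAd)}.
\end{theorem}

\begin{proof}
Write $K=H'$. Being closed in $H$, it is topologically free, and it is $I$-adically complete by \eqref{powers}. By Propositions \ref{algebra} and \ref{coalgebra}, the structure maps of $H$ restrict to filtered maps on $K$. The bialgebroid axioms are inherited, because the tensor powers of $K$ embed in those of $H$. For the same reason the restrictions of morphisms given by Corollary \ref{largest} are morphisms.

The bialgebroid $\overline K=K/hK$ is commutative by Proposition \ref{algebra}. It is complete for the powers of $I/hK$, since $hK$ is closed. By \eqref{powers}, $hK\cap I^{n+1}=hI^n$, so
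\[
\gr\overline K=\gr K/h\gr K=\textstyle\bigoplus_nV_n/V_{n-1}=S_A(L).
\]
Proposition \ref{recognition} gives $\overline K\cong J^\ell(M)$ for some $M$. So $K$ is a LQFSAd, and (c) is proved.

By \eqref{powers}, $K^\times=H\cap K[h^{-1}]$. Hence $K^\times/hK^\times\to V$ is injective, and it is onto by Proposition \ref{rees}. So $K^\vee\to H$ is bijective, and it respects the structure maps by (P). This proves (b).

Finally, apply Theorem \ref{thm-vee} to $K$. It identifies $L=\sigma_1(K)\cap\ker\eps$, with the bialgebra structure induced by $H=K^\vee$, with the dual of the bialgebra $M$ induced by $K$. This completes (a).
\end{proof}

\subsection{Quantum duality}\label{qdp}

For right quantum groupoids, $K^\vee$, $H'$ and ${}'\!H$ are defined by the same formulas, the last two using the two duals of $H$.

\begin{theorem}\label{thm-qdp}
(a) For every LQFSAd $K$ and every LQUEAd $H$,
\[
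(K^\vee)'=K={}'(K^\vee),\qquad (H')^\vee=H=({}'\!H)^\vee .
\]

(b) The functors $(\ )^\vee$ and $(\ )'={}'(\ )$ are mutually inverse equivalences between {\rm (LQFSAd)} and {\rm (LQUEAd)}. They preserve the base algebra and replace the Lie-Rinehart bialgebra by its dual.

(c) The same holds for {\rm (RQFSAd)} and {\rm (RQUEAd)}, as do Theorems \ref{thm-vee} and \ref{thm-prime} with $V^r$ and $J^r$ in place of $V^\ell$ and $J^\ell$.
\end{theorem}

\begin{proof}
(a) The claim about $H$ is in Theorem \ref{thm-prime}. By construction $K=s(R)+I$ is a subcoalgebra of $K^\vee$ contained in $s(R)+hK^\vee$. So $K\subseteq(K^\vee)'={}'(K^\vee)$ by Corollary \ref{largest}. By Theorem \ref{thm-vee}(b) and Proposition \ref{rees}, $K$ is closed and has the same leading terms as $(K^\vee)'$. Hence they are equal, by (F1). The two bialgebroid structures agree, since both are restrictions of that of $K^\vee$ and $K\tot K$ embeds in $K^\vee\hot K^\vee$ (Proposition \ref{coalgebra}).

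(b) On morphisms the functors act by unique extension and by restriction, so the identifications in (a) are natural. The last claim is part of Theorems \ref{thm-vee} and \ref{thm-prime}.

(c) The operation $(\ )^\op_\coop$ does not change $I$ or its powers, so it commutes with $(\ )^\vee$. It carries the two dual rings of $H$, with their ideals $\I$, to those of $H^\op_\coop$, up to reversing products. So it preserves the pair of subsets $H'$, ${}'\!H$. By \S\ref{right} it negates both structures of the limit bialgebra, and this commutes with taking the dual bialgebra. Hence it transports all the statements from left to right.
\end{proof}

\section{An example}\label{example}

Let $H=V[[h]]$ be the trivial deformation of $V=V^\ell(L)$ over $R=A[[h]]$. The closed subgroup $\prod_nh^nV_n$ is a subcoalgebra contained in $R+hH$, and its leading terms are the $V_n$. By Corollary \ref{largest}, Proposition \ref{rees} and (F1), it equals $H'$. So in this case $H'$ is the completed Rees algebra itself.

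For $A=k$ and $L=kx$ we get $H'=k[[h,hx]]$. The element $x+hx^3$ lifts $x\in V_1$, but $h(x+hx^3)\notin H'$. Thus the corrections made in the proof of Proposition \ref{rees} are needed even here.

\end{document}
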